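\documentclass[11pt, reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE On uniqueness and optimal stability for\\[3pt] (discounted) global Eikonal equations}

\bigskip

\textsc{Claude. Autonomous unpublished manuscript}
\end{center}

\bigskip

\noindent\textbf{Abstract.} We study the equation $\lambda u+G[u]=\ell$ in a metric space, where $G$ is the global slope and $\lambda\geq0$. L\^e and Tapia-Garc\'ia proved uniqueness for $\lambda>0$ when the space is complete and $\ell$ is bounded, and stability when the space and $\ell$ are both bounded. We obtain: $(a)$ a comparison principle with no boundedness assumption and no condition at infinity; $(b)$ explicit necessary and sufficient conditions for existence and for uniqueness in an arbitrary metric space; $(c)$ the exact modulus of continuity of the solution with respect to the data, in terms of $\lambda$ and the diameter; $(d)$ its order $\delta(\log\frac1\delta)^{1-1/n}$ on bounded domains of $\R^n$ when $\lambda=0$; $(e)$ stability and the vanishing discount limit in unbounded spaces. As an application, the global slope robustly determines every lower semicontinuous function that is bounded from below on a complete metric space.

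\bigskip

\noindent\textit{Mathematics Subject Classification.} 35F21, 49L25, 49J52, 30L99.

\tableofcontents

\section{Introduction}

The Eikonal equation
\[
\|Du(x)\|=\ell(x),\qquad x\in\Omega\subset\R^n,
\]
is a basic example in the theory of viscosity solutions \cite{CL}. It involves only the norm of the gradient, so it can be posed in a metric space $(X,d)$. Several ways of doing so were developed in \cite{AF,GS,GHN} and compared in \cite{LSZ}. They rely on the local slope or on curves, and their solvability depends on the geometry of $X$; see \cite{LW,STV} for recent work.

\medskip

A nonlocal model, which needs no length structure, was proposed by L\^e and Tapia-Garc\'ia \cite{LT}. The global slope of $u:X\to\R\cup\{+\infty\}$ is
\[
G[u](x):=\sup_{y\neq x}\frac{(u(x)-u(y))_+}{d(x,y)}\quad\text{if }u(x)<+\infty,
\]
and $G[u](x):=+\infty$ otherwise. We call \emph{datum} a lower semicontinuous (lsc) function $\ell:X\to[0,+\infty]$ with $\inf_X\ell=0$. Given a datum and $\lambda\geq0$, one looks for a lsc function $u$ such that
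\begin{equation}\tag{$\mathcal G_\lambda$}\label{G}
\begin{cases}
\lambda u(x)+G[u](x)=\ell(x),&\text{for all }x\in X,\\
\inf_Xu=0.
\end{cases}
\end{equation}

Let us recall what is known. For real-valued data, a maximal solution $u_\lambda$, called the Perron solution, is constructed in \cite{LT} when $\lambda>0$. It also exists for $\lambda=0$ if there is a sequence $\{\bar x_n\}_n\subset\dom\ell$ with
\begin{equation}\tag{$H_0$}\label{H}
\sum_{n=0}^\infty\ell(\bar x_n)d(\bar x_n,\bar x_{n+1})<+\infty\qquad\text{and}\qquad\lim_{n\to\infty}\ell(\bar x_n)=0.
\end{equation}
If $X$ is complete and $\lambda=0$, uniqueness follows from the determination theorem of Ivanov and Zlateva \cite[Theorem 1]{IZ}, which extends \cite{TZ}; see also \cite{DLS}. For $\lambda>0$, the comparison principle of \cite[Theorem 3.14]{LT} requires a complete space, a bounded datum and bounded sub- and supersolutions. Uniqueness can fail in non-complete spaces \cite[Corollary 3.12]{LT}.

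\medskip

Stability is proved in \cite[Theorem 5.4]{LT} when $X$ and $\ell$ are bounded. The estimate behind it, \cite[Lemma 5.3]{LT}, gives an error of order $\sqrt\delta$ for a perturbation of size $\delta$. The same order was obtained earlier by Daniilidis and Drusvyatskiy \cite{DD} for convex functions with minimizers on a Hilbert space. In finite dimension they obtain a linear bound for convex functions, and epigraphical convergence of slopes is treated in \cite{DST}. Finally, in the spirit of \cite{DFIZ}, it is shown in \cite[Corollary 5.6]{LT} that $u_\lambda\to u_0$ as $\lambda\to0^+$, again for bounded $X$ and $\ell$, and without a rate.

\medskip

Write $D:=\operatorname{diam}(X)$. Our contributions are as follows.

\begin{enumerate}
\item \textit{Well-posedness in complete spaces}: If $X$ is complete and $\lambda>0$, then \eqref{G} has exactly one solution for every datum, and the condition $\inf_Xu=0$ is redundant. More generally, $u\mapsto\lambda u+G[u]$ is a bijection of the class of proper lsc functions that have a Lipschitz minorant. Its inverse is order preserving and $1/\lambda$-Lipschitz for the uniform distance. See Section~\ref{sec:uni}.

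\item \textit{The number of solutions in arbitrary spaces}: Let $\ell$ be real-valued, and let $\Sigma_\ell$ be the set of points $\xi\notin X$ of the completion of $X$ such that
\begin{equation}\label{Sigma}
\liminf_{x\to\xi}\ell(x)d(x,\xi)=0<\liminf_{x\to\xi}\ell(x).
\end{equation}
If $\lambda>0$ or \eqref{H} holds, the solution is unique if and only if $\Sigma_\ell=\emptyset$. In the remaining case, there is a solution if and only if $\Sigma_\ell\neq\emptyset$, and it is unique if and only if $\Sigma_\ell$ is a singleton. We also express \eqref{H} as the convergence of an integral. See Theorems~\ref{thm:W} and~\ref{thm:count}.

\item \textit{The optimal stability estimate}: If two data are bounded by $M$ and differ by at most $\delta\leq M$, then their Perron solutions differ by at most
\begin{equation}\label{Omega}
\Omega:=\frac\delta\lambda\left(1-\frac{(\delta/M)^{\lambda D}}{1+\lambda D}\right)\ \text{ if }\lambda>0,
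\qquad
\Omega:=D\delta\left(1+\log\frac M\delta\right)\ \text{ if }\lambda=0.
\end{equation}
This bound is attained for every choice of $\lambda$, $D<+\infty$, $M$ and $\delta$. See Section~\ref{sec:mod}.

\item \textit{The role of the dimension}: If $\lambda=0$ and $X$ is a bounded set with nonempty interior in a Hilbert space of dimension $n\in\{1,2,\dots,\infty\}$, then the best modulus has order $\delta(\log\frac1\delta)^{1-1/n}$. See Section~\ref{sec:dim}.

\item \textit{Unbounded spaces and vanishing discount}: In every metric space, the Perron solution is stable under uniform convergence of the data on bounded sets, up to additive constants if $\lambda=0$. As $\lambda\to0^+$, $u_\lambda$ increases to $u_0$ if \eqref{H} holds, and to $+\infty$ otherwise. In bounded spaces, $u_\lambda\leq u_0\leq(1+\lambda D)u_\lambda$, which is optimal. See Sections~\ref{sec:unb} and~\ref{sec:disc}.

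\item \textit{Robust determination}: We extend the convergence theorem of \cite{DD} to lsc functions that are bounded from below on a complete metric space, with neither convexity nor minimizers. See Section~\ref{sec:app}.
\end{enumerate}

\section{Preliminaries}

Throughout, $X$ has at least two points, and we use the conventions $1/\infty=0$ and $\sup\emptyset=0$. We write $B_r(x)$ for the open ball, $\dom u:=[u<+\infty]$, and $\lambda u+G[u]:=+\infty$ outside $\dom u$. The completion of $X$ is $\widehat X$, and $\partial X:=\widehat X\setminus X$. For $\xi\in\widehat X$ we set $\widehat u(\xi):=\liminf_{X\ni x\to\xi}u(x)$. We denote by $\LL(X)$ the set of proper lsc functions $X\to\R\cup\{+\infty\}$ that have a Lipschitz minorant.

For $x\in\dom u$ and $\alpha\in[0,+\infty)$, we have
\begin{equation}\label{cone}
G[u](x)\leq\alpha\quad\Longleftrightarrow\quad u\geq u(x)-\alpha\,d(x,\cdot)\ \text{ on }X.
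\end{equation}
In particular, a lsc function whose global slope is finite at one point belongs to $\LL(X)$. The following facts will be used freely.

\begin{proposition}\label{prop:facts}
Let $u,v:X\to\R\cup\{+\infty\}$ be proper.
\begin{itemize}
\item[$(i)$] $G[u+v]\leq G[u]+G[v]$, and $G[\min\{u,M\}]\leq G[u]$ for $M\in\R$.
\item[$(ii)$] If $v\geq u$ and $v(x)=u(x)$, then $G[v](x)\leq G[u](x)$.
\item[$(iii)$] If $u$ is lsc, then so is $G[u]$.
\item[$(iv)$] If $\inf_Xu=0$ and $D<+\infty$, then $G[u]\geq u/D$.
\item[$(v)$] If $\Psi$ is convex, nondecreasing and $\mathcal C^1$, then $G[\Psi(u)]\leq\Psi'(u)G[u]$ on $\dom G[u]$.
\end{itemize}
\end{proposition}

\begin{proof}
For $(iii)$, note that if $\alpha\geq0$, then $[G[u]>\alpha]$ is the union over $y\in\dom u$ of the open sets $[u-\alpha d(\cdot,y)>u(y)]$. For $(v)$, use $\Psi(s)-\Psi(t)\leq\Psi'(s)(s-t)$. The other assertions follow from the definition.
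\end{proof}

For functions bounded from below, the next lemma is essentially \cite[Lemmas 6 and 8]{IZ}.

\begin{lemma}\label{lem:eke}
Let $X$ be complete and let $v\in\LL(X)$ have a $K$-Lipschitz minorant $f$. For $N>K$, set $Y_N:=[G[v]\leq N]$.
\begin{itemize}
\item[$(i)$] For each $y\in\dom v$ there is $z\in Y_N$ with $v(z)+Nd(y,z)\leq v(y)$. It satisfies $(N-K)d(y,z)\leq v(y)-f(y)$.
\item[$(ii)$] The global slope of $v|_{Y_N}$, computed in $Y_N$, coincides with $G[v]$ on $Y_N$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The set $F:=[v+Nd(y,\cdot)\leq v(y)]$ is closed, and its points satisfy the stated distance bound. Hence $v$ is bounded from below on $F$. Ekeland's principle \cite{E} gives $z\in F$ with $v(z')+Nd(z,z')\geq v(z)$ for all $z'\in F$. If $z'\notin F$, then
\[
v(z')+Nd(z,z')\geq v(z')+Nd(y,z')-Nd(y,z)>v(y)-Nd(y,z)\geq v(z).
\]
Thus $z\in Y_N$.

$(ii)$ Let $x\in Y_N$ and $0\leq r<G[v](x)$. Choose $y$ with $v(y)+rd(x,y)<v(x)$, and let $z$ be given by $(i)$. Since $r<N$, we get $v(z)+rd(x,z)<v(x)$. So the slope in $Y_N$ is at least $G[v](x)$. The reverse inequality is trivial.
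\end{proof}

The following truncation will replace boundedness assumptions. The logarithmic penalization is borrowed from the proof of \cite[Theorem 1]{IZ}. It matters here that the constants do not depend on the function.

\begin{lemma}\label{lem:trunc}
For all $R,M,\eps>0$ there are $R',\gamma>0$ with the following property. For every lsc function $f$ and every $a\in\dom f$, there is a lsc function $w:X\to[0,M]$ such that
\begin{itemize}
\item[$(i)$] $w\leq(f-f(a))_+$ on $X$, and $w\geq\min\{f-f(a),M\}-\eps$ on $B_R(a)$;
\item[$(ii)$] $[w>0]\subset B_{R'}(a)$, and $G[w]+\gamma\leq G[f]$ on $[w>0]$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1/2)$ with $2\eta(M+1)\leq\eps$. Set $R':=Re^{M/\eta^2}$, $\gamma:=\eta^2/R'$ and
\[
w:=\Big((1-2\eta)\min\{f-f(a),M\}-\eta-\eta^2\psi\Big)_+,\qquad\psi:=\log\max\{1,d(a,\cdot)/R\}.
\]
Assertion $(i)$ is immediate. Let $w(x)>0$. Then $d(a,x)<R'$ and $f(x)-f(a)>\eta$, so $G[f](x)\geq\eta/d(a,x)\geq\eta/R'$. The inequality $\log t\leq t-1$ gives $G[-\psi](x)\leq1/d(a,x)$. Therefore
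\[
G[w](x)\leq(1-2\eta)G[f](x)+\frac{\eta^2}{d(a,x)}\leq(1-\eta)G[f](x),
\]
and $(ii)$ follows.
\end{proof}

\section{Solutions of the (discounted) global slope equation}

It is convenient to separate the equation from the condition $\inf_Xu=0$, so our terminology differs slightly from that of \cite{LT}.

\begin{definition}
Let $\lambda\geq0$ and let $\ell:X\to\R\cup\{+\infty\}$ be proper. A \emph{subsolution} is a proper lsc function $u$ with $\lambda u+G[u]\leq\ell$. A \emph{supersolution} is a function $v\in\LL(X)$ with $\lambda v+G[v]\geq\ell$. A \emph{solution} is a lsc function $u$ with $\lambda u+G[u]=\ell$. A function is \emph{normalized} if its infimum is $0$.
\end{definition}

Since $\ell$ is proper, every solution belongs to $\LL(X)$, so it is both a sub- and a supersolution. The solutions of \eqref{G} are the normalized solutions.

\subsection{Existence results}

We use Perron's method \cite{I} in its original form, rather than the iteration scheme of \cite{LT}. This allows infinite and sign-changing right-hand sides.

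\begin{lemma}\label{lem:perron}
Let $\lambda\geq0$ and let $\ell$ be proper and lsc.
\begin{itemize}
\item[$(i)$] If the supremum of a nonempty family of subsolutions is proper, it is a subsolution.
\item[$(ii)$] Let $u$ be a subsolution with $\lambda u(x)+G[u](x)<\ell(x)$. For every $r>0$ there is a subsolution $w\geq u$ with $w(x)>u(x)$ and $w=u$ outside $B_r(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ By \eqref{cone}, a proper lsc function $u$ is a subsolution if and only if, for all $x\in\dom\ell$ and $y\in X$,
\[
\lambda u(x)\leq\ell(x)\qquad\text{and}\qquad(1+\lambda d(x,y))u(x)\leq u(y)+\ell(x)d(x,y).
\]
These inequalities and lower semicontinuity pass to suprema.

$(ii)$ Set $g:=G[u](x)$. After shrinking $r$, there are $\sigma>g$ and $0<\eta\leq(\sigma-g)r$ such that $\lambda(u(x)+\eta)+\sigma\leq\ell$ on $B_r(x)$. Let
\[
w:=\max\{u,\ u(x)+\eta-\sigma d(x,\cdot)\}.
\]
Since $u\geq u(x)-gd(x,\cdot)$, we have $[w>u]\subset B_r(x)$. On $[w>u]$ we have $G[w]\leq\sigma$ and $w\leq u(x)+\eta$. On $[w=u]$ we have $G[w]\leq G[u]$. Hence $w$ is a subsolution.
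\end{proof}

\begin{proposition}\label{prop:exist}
Let $\lambda>0$ and let $\ell$ be proper and lsc. There is a solution if and only if $\ell\in\LL(X)$. In that case the supremum of all subsolutions is a solution, and it is normalized if $\ell$ is a datum.
\end{proposition}

\begin{proof}
If $u$ is a solution, then $u\in\LL(X)$ and $\ell\geq\lambda u$, so $\ell\in\LL(X)$. Conversely, if $f\leq\ell$ is $K$-Lipschitz, then $f/\lambda-K/\lambda^2$ is a subsolution. Every subsolution is at most $\ell/\lambda$. By Lemma~\ref{lem:perron}, their supremum $U$ is a solution. If $\ell$ is a datum, then $0\leq U\leq\ell/\lambda$.
\end{proof}

For a datum $\ell$ and $\lambda\geq0$, we denote by $u_\lambda=u_\lambda^\ell$ the supremum of all normalized subsolutions. If $\lambda>0$, this is the solution given by Proposition~\ref{prop:exist}. To treat $\lambda=0$, set
\[
m_x(r):=\inf\{\ell(y):d(x,y)\leq r\},\qquad W(x):=\int_0^\infty m_x(r)\,dr,\qquad\kappa:=\min_{q>1}\frac{1+q}{\log q}\approx3.59.
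\]
That $u_0$ is a solution under \eqref{H} is known for real-valued data \cite[Corollary 4.7]{LT}. What we add is a two-sided bound. The constant $\kappa$, and the averaging over shifted geometric scales, come from the work of Goemans and Kleinberg on the minimum latency problem \cite{GK}.

\begin{theorem}\label{thm:W}
For every datum, $W\leq u_0\leq\kappa W$. Moreover, \eqref{H} holds if and only if $W\not\equiv+\infty$. In that case $u_0$ is a normalized solution, and there are $x\in X$ and $\{y_j\}_j\subset X$ with
\begin{equation}\label{yj}
\ell(y_j)\big(1+d(x,y_j)\big)\to0\qquad\text{and}\qquad u_0(y_j)\to0.
\end{equation}
\end{theorem}

\begin{proof}
Fix $x\in X$. For $M,R>0$, consider the Lipschitz function
\[
\phi(y):=\int_{\min\{d(x,y),R\}}^R\min\{m_x(r),M\}\,dr.
\]
Since $m_x(r)\leq\ell(y)$ for $r\geq d(x,y)$, we have $G[\phi]\leq\ell$ and $0\leq\phi\leq R\ell$. So $\phi$ is a normalized subsolution. Letting $M,R\to\infty$ gives $W(x)\leq u_0(x)$. If \eqref{H} holds and $x=\bar x_0$, then
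\[
\phi(x)\leq\sum_{n<N}\ell(\bar x_n)d(\bar x_n,\bar x_{n+1})+R\ell(\bar x_N).
\]
Letting $N\to\infty$ and then $M,R\to\infty$, we get $W(x)<+\infty$.

Now assume that $W(x)<+\infty$, and let $q$ attain $\kappa$. We have
\[
\int_0^1\sum_{j\in\Z}q^{j+\theta}m_x(q^{j+\theta})\,d\theta=\frac{W(x)}{\log q}.
\]
Hence, given $\eps>0$, there are $\theta$ and points $y_j$ with $d(x,y_j)\leq r_j:=q^{j+\theta}$ such that $\sum_{j\in\Z}r_j\ell(y_j)\leq W(x)/\log q+\eps$. Since $d(y_j,y_{j+1})\leq(1+q)r_j$, the sequence $\{y_j\}_{j\geq0}$ satisfies \eqref{H} and the first limit in \eqref{yj}.

Let $u$ be a normalized subsolution. For every $a\in X$ we have $u(y_j)\leq u(a)+\ell(y_j)d(y_j,a)$, so $u(y_j)\to0$ as $j\to+\infty$. We sum the inequalities $u(y_j)-u(y_{j+1})\leq(1+q)r_j\ell(y_j)$ over $j\geq i$ and take the supremum over $u$:
\[
u_0(y_i)\leq(1+q)\sum_{j\geq i}r_j\ell(y_j).
\]
Letting $i\to+\infty$ gives \eqref{yj}, so $u_0$ is a normalized subsolution. Letting $i\to-\infty$ and then $\eps\to0$ gives $u_0(x)\leq\kappa W(x)$, because $u_0$ is lsc.

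Finally, suppose that $G[u_0](z)<\ell(z)$. Apply Lemma~\ref{lem:perron}$(ii)$ in a ball around $z$ on which $\ell$ is bounded away from $0$. The new subsolution agrees with $u_0$ at $y_j$ for large $j$, so it is normalized. This contradicts the definition of $u_0$.
\end{proof}

\begin{remark}
Both constants are optimal. On a two-point space, $u_0=W$. Next, let $R\geq e$ and $X=\{o\}\cup[1,R]$, with $d(o,r)=r$ and $d(r,s)=r+s$ for $r\neq s$. Set $\ell(o)=1$, $\ell(R)=0$ and $\ell(r)=1/r$ for $r<R$. Then $W(o)=1+\log R$. The function given by $u(r)=\kappa\log(R/r)$ and $u(o)=\kappa\log R-1$ is a normalized subsolution. Hence $u_0(o)/W(o)\to\kappa$ as $R\to\infty$.
\end{remark}

\subsection{Uniqueness}\label{sec:uni}

For a real-valued function $\ell$, define the set of \emph{accessible} boundary points by
\[
\partial_\ell X:=\Big\{\xi\in\partial X:\ \liminf_{x\to\xi}\ell(x)_+\,d(x,\xi)=0\Big\}.
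\]

\begin{theorem}[Comparison principle]\label{thm:CP}
Let $\lambda>0$, let $u$ be a subsolution and let $v$ be a supersolution. Assume that one of the following holds:
\begin{itemize}
\item[$(a)$] $X$ is complete;
\item[$(b)$] $\ell$ is real-valued and $\widehat u\leq\widehat v$ on $\partial_\ell X$.
\end{itemize}
Then $u\leq v$ on $X$.
\end{theorem}

The Lipschitz minorant required of $v$ cannot be dropped, since without it $G[v]\equiv+\infty$ and the inequality carries no information. We first record two consequences.

\begin{corollary}\label{cor:bij}
Let $X$ be complete and $\lambda>0$. The map $u\mapsto\lambda u+G[u]$ is a bijection of $\LL(X)$ onto itself. For $u,v\in\LL(X)$ and $\delta\in\R$,
\[
\lambda u+G[u]\leq\lambda v+G[v]+\delta\quad\Longrightarrow\quad u\leq v+\delta/\lambda.
\]
In particular, for every datum there is exactly one solution, and it is normalized.
\end{corollary}

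\begin{proof}
If $v\in\LL(X)$, then $\lambda v+G[v]$ is lsc, is at least $\lambda v$, and is proper by Lemma~\ref{lem:eke}. So it belongs to $\LL(X)$. The map is onto by Proposition~\ref{prop:exist}. The implication, which gives injectivity, is Theorem~\ref{thm:CP} applied to $u-\delta/\lambda$ and $v$.
\end{proof}

Under $(a)$, the next statement is \cite[Theorem 1]{IZ}.

\begin{corollary}\label{cor:CP0}
Theorem~\ref{thm:CP} also holds for $\lambda=0$, provided $u$ and $v$ are normalized.
\end{corollary}

\begin{proof}
Let $a\in\dom u$, and let $w$ be given by Lemma~\ref{lem:trunc} for $f=u$. For the discount factor $\gamma/M$, the function $w$ is a subsolution, and $v$ is a supersolution because $v\geq0$. Since $w\leq u$, Theorem~\ref{thm:CP} applies and gives $w\leq v$. Letting $R,M\to\infty$ and $\eps\to0$, we get $u-u(a)\leq v$. Finally, $u(a)$ can be taken arbitrarily small.
\end{proof}

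The proof of Theorem~\ref{thm:CP} follows almost steepest descents of $v$, as in \cite{LT}, but uses the ordering argument of Ekeland and of Br\'ezis and Browder \cite{E,BB} in place of transfinite induction. The bound on $\ell$ served in \cite{LT} to make $u$ continuous. Here, finiteness of the cost of the descent provides enough continuity; see \eqref{key}.

\begin{proof}[Proof of Theorem~\ref{thm:CP}]
Let $K$ be the Lipschitz constant of a minorant of $v$. We first assume $(b)$. Then $u$ is real-valued. Set $p:=\ell-\lambda u$ on $X$ and $w:=u-v$ on $\dom v$, so that
\begin{equation}\label{pw}
G[u]\leq p\ \text{ on }X,\qquad G[v]\geq p+\lambda w\ \text{ on }\dom v.
\end{equation}
Suppose that $\sup w>0$. Choose $x_0\in\dom v$ and $0<\mu<\lambda w(x_0)$. If $\sup w=+\infty$, choose them so that $\mu>K$.

The \emph{cost} of a finite chain $z_0,\dots,z_m$ is $\sum_{i<m}(p(z_i)+\mu)d(z_i,z_{i+1})$. For $x\in\dom v$, let $A(x)$ be the set of $y\in\dom v$ such that some chain from $x$ to $y$ has cost strictly less than $v(x)-v(y)$. If $y\in A(x)$, then $A(y)\subset A(x)$. Moreover, along any chain from $x$ to $y$ we have $u(x)-u(y)\leq\sum_{i<m}p(z_i)d(z_i,z_{i+1})$. Hence
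\begin{equation}\label{order}
\mu\,d(x,y)<\min\{v(x)-v(y),\ w(y)-w(x)\},\qquad\text{for all }y\in A(x).
\end{equation}

\textbf{Claim 1}: \textit{$v$ is bounded from below on $A(x_0)$, and $A(x)\neq\emptyset$ for all $x\in\{x_0\}\cup A(x_0)$.}

By \eqref{order}, $A(x_0)$ is bounded: use the second term if $\sup w<+\infty$, and the first one together with $\mu>K$ otherwise. So $v$ is bounded from below there. If $x\in\{x_0\}\cup A(x_0)$, then $\lambda w(x)>\mu$, and \eqref{pw} gives $G[v](x)>p(x)+\mu$. Thus a chain with one step produces a point of $A(x)$.

\medskip

Choose inductively $x_{n+1}\in A(x_n)$ with $v(x_{n+1})<\inf_{A(x_n)}v+2^{-n}$. The values $v(x_n)$ decrease to some $c\in\R$.

\medskip

\textbf{Claim 2}: \textit{$\bigcap_nA(x_n)=\emptyset$.}

Every point $y$ of the intersection satisfies $v(x_{n+1})-2^{-n}<v(y)<v(x_n)$ for all $n$, so $v(y)=c$. But a point of $A(y)$ also lies in the intersection and has a smaller value.

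\medskip

Concatenate chains that witness $x_{n+1}\in A(x_n)$. We obtain a sequence $\{z_j\}_j$ with $z_{j_n}=x_n$ such that, writing $d_j:=d(z_j,z_{j+1})$,
\begin{equation}\label{tail}
\sum_{j\geq j_n}(p(z_j)+\mu)d_j<v(x_n)-c,\qquad\text{for all }n.
\end{equation}
Hence $z_j$ converges to some $\xi\in\widehat X$, and $\widehat v(\xi)\leq c$. For each $i$,
\begin{equation}\label{key}
\inf_{j\geq i}p(z_j)d(z_j,\xi)\leq\Big(\inf_{j\geq i}p(z_j)\Big)\sum_{j\geq i}d_j\leq\sum_{j\geq i}p(z_j)d_j,
\end{equation}
and the right-hand side tends to $0$. So $p(z_j)d(z_j,\xi)\to0$ along an infinite set $J$ of indices.

\medskip

\textbf{Case 1}: $\xi\in X$. Then $v(\xi)\leq c$. Fix $n$. By \eqref{tail}, for large $j\in J$ the chain $z_{j_n},\dots,z_j,\xi$ has cost less than $v(x_n)-v(\xi)$. So $\xi\in A(x_n)$ for all $n$, contrary to Claim 2.

\medskip

\textbf{Case 2}: $\xi\in\partial X$. Since $u(z_j)\leq u(x_0)+p(z_j)d(z_j,x_0)$, we have
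\[
\ell(z_j)\leq p(z_j)\big(1+\lambda d(z_j,x_0)\big)+\lambda u(x_0).
\]
Thus $\xi\in\partial_\ell X$, and $\widehat u(\xi)\leq\widehat v(\xi)\leq c$. By \eqref{pw} and \eqref{tail},
\[
u(x_0)\leq u(z_j)+v(x_0)-c\leq\widehat u(\xi)+p(z_j)d(z_j,\xi)+v(x_0)-c.
\]
Letting $j\to\infty$ in $J$ gives $u(x_0)\leq v(x_0)$, a contradiction.

\medskip

Now assume $(a)$. For $N>K$, the set $Y_N=[G[v]\leq N]$ is closed, hence complete. On $Y_N$ consider the real-valued right-hand side $\lambda v+G[v]$. The restriction of $u$ is a subsolution, and the restriction of $v$ is a supersolution by Lemma~\ref{lem:eke}$(ii)$. By the first part, $u\leq v$ on $Y_N$. Given $y\in\dom v$, Lemma~\ref{lem:eke}$(i)$ provides $y_N\in Y_N$ with $y_N\to y$ and $v(y_N)\leq v(y)$. Therefore $u(y)\leq\liminf_Nu(y_N)\leq v(y)$.
\end{proof}

\subsection{The number of solutions}

In this subsection $X$ is arbitrary and $\ell$ is a real-valued datum. The set defined by \eqref{Sigma} is $\Sigma_\ell=\{\xi\in\partial_\ell X:\widehat\ell(\xi)>0\}$. We call the problem \emph{regular} if $\lambda>0$ or \eqref{H} holds, and \emph{singular} otherwise. Set $\nu:=\#\Sigma_\ell+1$ in the regular case and $\nu:=\#\Sigma_\ell$ in the singular case.

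\begin{theorem}\label{thm:count}
Equation \eqref{G} has no solution if $\nu=0$, exactly one if $\nu=1$, and uncountably many if $\nu\geq2$. A solution $u$ is determined by the values of $\widehat u$ on $\Sigma_\ell$.
\end{theorem}

\begin{proof}
\textbf{Step 1}: \textit{comparison on $\Sigma_\ell$.} Let $u$ be a normalized subsolution. If $\widehat\ell(\xi)=0$, the inequality $u(x)\leq u(a)+\ell(x)d(x,a)$ gives $\widehat u(\xi)\leq u(a)$ for all $a$, so $\widehat u(\xi)=0$. By Theorem~\ref{thm:CP} and Corollary~\ref{cor:CP0}, if $v$ solves \eqref{G} and $\widehat u\leq\widehat v$ on $\Sigma_\ell$, then $u\leq v$. This proves the last assertion.

It also settles the case $\Sigma_\ell=\emptyset$. In the regular case, $u_\lambda$ is then the only solution. In the singular case, a solution would dominate $u_0\equiv+\infty$, which is impossible.

\medskip

\textbf{Step 2}: \textit{solutions with boundary constraints.} Let $F\subset\Sigma_\ell$ be finite and nonempty, and let $g:F\to[0,+\infty)$. In the singular case, assume that $g$ vanishes somewhere. Let $U_g$ be the supremum of the normalized subsolutions $u$ with $\widehat u\leq g$ on $F$; the zero function is one of them. We claim that $U_g$ solves \eqref{G}.

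Each such $u$ satisfies $u(x)\leq g(\xi)+\ell(x)d(x,\xi)$ for $x\in X$ and $\xi\in F$, and hence so does $U_g$. Therefore $U_g$ is a subsolution, and $\widehat U_g\leq g$ on $F$ by accessibility. Moreover, $U_g$ tends to $0$ along a sequence $\{y_j\}_j$ of one of two kinds. In the regular case we can take $\ell(y_j)\to0$, since $U_g\leq u_\lambda$. In the singular case we can take $y_j$ converging to a zero of $g$.

Suppose that the equation fails at $z$, so that $\ell(z)>0$. Apply Lemma~\ref{lem:perron}$(ii)$ in a ball around $z$ that is at positive distance from $F$ and on which $\ell$ is bounded away from $0$. This changes neither the boundary values on $F$ nor the values at $y_j$ for large $j$. We obtain a member of the family that exceeds $U_g$ at $z$, a contradiction.

\medskip

\textbf{Step 3}: \textit{$\nu\geq2$.} Fix $\xi\in\Sigma_\ell$, and in the singular case fix another point $\xi'\in\Sigma_\ell$. Choose $c,r>0$ such that $\ell\geq c$ on $X\cap B_r(\xi)$, with $r<d(\xi,\xi')$ in the singular case. For $0\leq t\leq c/(\lambda+1/r)$, the function $t(1-d(\cdot,\xi)/r)_+$ is a normalized subsolution. Let $g(\xi)=t$, and $g(\xi')=0$ in the singular case. Then $\widehat U_g(\xi)=t$, so different values of $t$ give different solutions.

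\medskip

\textbf{Step 4}: \textit{the singular case with $\Sigma_\ell=\{\xi\}$.} Step 2 gives a solution. By Step 1, it suffices to show that every solution $v$ has $\widehat v(\xi)=0$. Suppose that $0<t<\widehat v(\xi)$. For each normalized subsolution $u$, Step 1 gives $\min\{u,t\}\leq v$. Since $u_0\equiv+\infty$, we get $v\geq t$, which contradicts $\inf_Xv=0$.
\end{proof}

\begin{example}
Let $X=(0,1]$ and $\ell(x)=x^{-\alpha}-1$, with $\alpha>0$. For every $\lambda\geq0$, the solution of \eqref{G} is unique if and only if $\alpha\geq1$.
\end{example}

\section{Stability results}

\subsection{The optimal modulus with respect to the data}\label{sec:mod}

If $D<+\infty$, then \eqref{H} holds for every datum, since $m_x(r)=0$ for $r\geq D$. In that case, given $\lambda\geq0$ and $\delta>0$, we set
\[
t_0:=\frac{\delta D}{1+\lambda D},\qquad h(t):=\int_0^t\min\Big\{1,\Big(\frac{t_0}{s}\Big)^{1+\lambda D}\Big\}\,ds,\qquad\Psi(t):=t-h(t).
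\]
The function $\Psi$ is convex, nondecreasing and $\mathcal C^1$, and it vanishes on $[0,t_0]$. We put $\Psi(+\infty):=+\infty$.

\begin{theorem}\label{thm:mod}
Let $\ell$ and $k$ be data with $k\leq\ell+\delta$. Set $u:=u_\lambda^\ell$ and $v:=u_\lambda^k$.
\begin{itemize}
\item[$(a)$] If $\lambda>0$, then $v\leq u+\delta/\lambda$.
\item[$(b)$] If $D<+\infty$, then $\Psi(v)\leq u$. In particular, if $\ell,k\leq M$ and $\|\ell-k\|_\infty\leq\delta\leq M$, then $\|u-v\|_\infty\leq\Omega$, with $\Omega$ as in \eqref{Omega}.
\item[$(c)$] For all $\lambda\geq0$, $0<D<+\infty$ and $0<\delta\leq M$, the equality $\|u-v\|_\infty=\Omega$ holds for some compact space of diameter $D$ and some continuous data as in $(b)$.
\end{itemize}
\end{theorem}

\begin{proof}
$(a)$ The function $v-\delta/\lambda$ is a subsolution for $\ell$, and $u$ is the largest one.

\medskip

$(b)$ We have
\begin{equation}\label{ode}
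\lambda h(t)+\frac{t\,h'(t)}D=\delta,\qquad\text{for all }t\geq t_0,
\end{equation}
because this holds at $t_0$ and the left-hand side has zero derivative on $(t_0,+\infty)$. The function $w:=\Psi(v)$ is lsc and normalized. Let $x\in\dom\ell$, so that $v(x)$ and $G[v](x)$ are finite. If $v(x)\leq t_0$, then $w(x)=G[w](x)=0$. Otherwise, Proposition~\ref{prop:facts}$(iv)$--$(v)$ and \eqref{ode} give, at $x$,
\[
\lambda w+G[w]\leq\lambda v+G[v]-\lambda h(v)-h'(v)G[v]\leq k-\lambda h(v)-\frac{v\,h'(v)}D=k-\delta\leq\ell.
\]
So $w$ is a normalized subsolution for $\ell$, and $w\leq u$.

If $k\leq M$, then $(\lambda+1/D)v\leq M$. Hence $v-u\leq h(v)\leq h(t_0M/\delta)=\Omega$. Exchanging $\ell$ and $k$ gives the two-sided bound.

\medskip

$(c)$ Let $L:=D\log(M/\delta)$ and $X:=[0,L]\cup\{o\}$, with $d(s,t):=\min\{|s-t|,D\}$ and $d(o,t):=D$. All functions below vanish at $o$. If $f$ is convex and $\mathcal C^1$ on $[0,L]$, with $0\leq f\leq Df'$ and $f(0)=Df'(0)$, then $G[f]=f'$ on $[0,L]$. Indeed, points at distance $D$ contribute at most $f/D$, and the other points are handled by convexity.

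This applies to $v(t):=t_0e^{t/D}$. It also applies to $u:=\Psi(v)$, since $\Psi(s)\leq s\Psi'(s)$ and $u(0)=u'(0)=0$. By \eqref{ode}, $v$ and $u$ solve \eqref{G} with the data
\[
k(t)=\delta e^{t/D}\leq M\qquad\text{and}\qquad\ell(t)=k(t)-\delta,
\]
respectively. They are the Perron solutions by Corollaries~\ref{cor:bij} and~\ref{cor:CP0}. Finally, $v(L)-u(L)=h(t_0M/\delta)=\Omega$.
\end{proof}

\subsection{The role of the dimension}\label{sec:dim}

The extremal space above depends on $\delta$. We now fix a bounded space $X$, take $\lambda=0$, and consider
\[
\omega_X(\delta):=\sup\big\{\|u_0^\ell-u_0^k\|_\infty:\ \ell,k\text{ data with values in }[0,1],\ \|\ell-k\|_\infty\leq\delta\big\}.
\]

\begin{theorem}\label{thm:dim}
Let $X$ be a bounded set with nonempty interior in a real Hilbert space of dimension $n\in\{1,2,\dots,\infty\}$. There are $c,C>0$, depending only on $X$, such that
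\[
c\,\delta\Big(\log\frac1\delta\Big)^{1-\frac1n}\leq\omega_X(\delta)\leq C\,\delta\Big(\log\frac1\delta\Big)^{1-\frac1n},\qquad\text{for all }0<\delta\leq\frac14.
\]
\end{theorem}

As in \cite{DD,LT}, the upper bound comes from estimating the length of a descent. We use that optimal chains behave like nearest neighbour tours, whose length is classically bounded by packing or covering arguments; see for instance \cite{T}. Set
\[
r_m(X):=\sup\Big\{\min_{i\neq j}d(x_i,x_j):\ x_0,\dots,x_m\in X\Big\}.
\]

\begin{lemma}\label{lem:pack}
Let $X$ be a bounded metric space, $0<\delta<1$ and $N:=\lceil\log_2(1/\delta)\rceil$. Then
\[
\omega_X(\delta)\leq2\delta D+2\delta\sum_{m=1}^Nr_m(X).
\]
If $X\subset\R$, then $\omega_X(\delta)\leq6\delta D$.
\end{lemma}

\begin{proof}
Let $\ell,k$ be as in the definition of $\omega_X$, and set $Z:=[\ell\leq\delta]$. In this proof, the cost of a chain $x_0,\dots,x_s$ is $\sum_{i<s}\ell(x_i)d_i$, where $d_i:=d(x_i,x_{i+1})$. Let $U(x)$ be the infimum of the costs of the chains from $x$ to $Z$. Then $U=0$ on $Z$, and $U(x)\leq U(y)+\ell(x)d(x,y)$ for all $x,y$. So $U$ is a normalized subsolution, and $U\leq u_0^\ell$.

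Fix $x\in X$ and a chain from $x$ to $Z$ of cost at most $U(x)+\eps$. Among its subsequences that go from $x$ to $Z$, choose one of least cost and, subject to this, with the fewest points. Call it $x_0,\dots,x_s$. Its points are distinct, $\ell(x_i)>\delta$ for $i<s$, and
\begin{equation}\label{short}
\sum_{m=i}^{j-1}\ell(x_m)d_m\leq\ell(x_i)d(x_i,x_j),\qquad\text{for }0\leq i<j\leq s.
\end{equation}
Taking $j=i+2$ shows that $\ell(x_i)$ is nonincreasing in $i$. Set $L:=\sum_{i<s}d_i$. Since $u_0^k(x_s)\leq Dk(x_s)\leq2\delta D$, we have
\[
u_0^k(x)\leq2\delta D+\sum_{i<s}k(x_i)d_i\leq u_0^\ell(x)+\eps+2\delta D+\delta L.
\]
By symmetry in $\ell$ and $k$, it remains to bound $L$.

\medskip

\textbf{Case 1}: \textit{general $X$.} Split the indices $i<s$ into at most $N$ blocks of consecutive indices, defined by $2^{-b}<\ell(x_i)\leq2^{1-b}$ for $b=1,\dots,N$. Let $L_b$ be the sum of the $d_i$ over block $b$. If $i$ is the first index of that block and $j$ comes after the block, then \eqref{short} gives $d(x_i,x_j)\geq L_b/2$.

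Consider $x_s$ together with the first points of the $m$ blocks with the largest $L_b$. The mutual distances of these $m+1$ points are at least half of the $m$-th largest $L_b$. Hence $L\leq2\sum_{m\leq N}r_m(X)$.

\medskip

\textbf{Case 2}: \textit{$X\subset\R$.} By \eqref{short}, $|x_i-x_j|\geq d_i$ for all $j>i$. By induction, the convex hull $I_i$ of $\{x_0,\dots,x_i\}$ contains no later point and has $x_i$ as an endpoint. Split the chain into maximal monotone runs, of lengths $R_1,R_2,\dots$.

If run $b$ ends at $x_i$, then it joins the endpoints of $I_i$, so $R_b=|I_i|$. Run $b+1$ starts by jumping over $I_i$, so $d_i\geq R_b$. Run $b+2$ starts at or beyond $x_{i+1}$ and reaches the other side of $x_i$, at distance at least $d_i$ from $x_i$. Thus $R_{b+2}\geq2d_i\geq2R_b$. Since each $R_b\leq D$, we get $L\leq4D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
For $n=1$ the upper bound is in Lemma~\ref{lem:pack}, and for $n=\infty$ it follows from $r_m(X)\leq D$. For $2\leq n<\infty$, comparing volumes of balls gives $r_m(X)\leq3Dm^{-1/n}$. Hence $\sum_{m\leq N}r_m(X)\leq6DN^{1-1/n}$, and the lemma applies.

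For the lower bound, let now $N:=\lfloor\log_4(1/\delta)\rfloor\geq1$.

\medskip

\textbf{Claim}: \textit{there are $x_0,\dots,x_N\in X$ and $\rho\geq c'N^{-1/n}$, with $c'=c'(X)>0$, such that $\|x_i-x_{i+1}\|=\rho$ for all $i<N$ and $\|x_i-x_j\|\geq\sqrt2\rho$ whenever $|i-j|\geq2$.}

If $n=\infty$, take a closed ball in $X$ with center $z$ and radius $\rho$, an orthonormal sequence $\{e_i\}_i$, and $x_i:=z+\rho(e_i+e_{i+1})/\sqrt2$.

If $n<\infty$, take a closed cube of side $\sigma$ in $X$, and set $m:=\lceil N^{1/n}\rceil$ and $\rho:=\sigma/(2m)$. The grid of mesh $2\rho$ in this cube has $(m+1)^n>N$ vertices. Visit them all, without repetition, by a back-and-forth path along grid edges, and insert the midpoint of each edge used. The resulting points lie in a lattice of mesh $\rho$. Two of them are at distance $\rho$ only if one is an inserted midpoint and the other is an endpoint of its edge, in which case they are consecutive. The first $N+1$ points prove the claim.

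\medskip

Set $\ell_i:=4^{-i}$ for $i<N$, and $\ell_N:=0$. Define two data by
\[
\ell(x_i):=\ell_i,\qquad k(x_i):=(\ell_i-\delta)_+,\qquad\ell=k=1\ \text{ elsewhere}.
\]
Let $a_i:=\rho\sum_{j\geq i}\ell_j$ and $\phi:=\max_i(a_i-\ell_i\|\cdot-x_i\|)$. We have $a_i-a_j\leq\ell_i\|x_i-x_j\|$ for all $i,j$. This is clear for $j\leq i+1$, and for $j\geq i+2$ it follows from $a_i\leq\frac43\rho\ell_i\leq\sqrt2\rho\ell_i$. So $\phi(x_j)=a_j$, and $G[\phi](x_j)\leq\ell_j$ by \eqref{cone}. Also, $\phi$ is $1$-Lipschitz and nonnegative, with $\phi(x_N)=0$. Hence $\phi$ is a normalized subsolution, and $u_0^\ell(x_0)\geq a_0$.

On the other hand, $u_0^k(x_N)=0$, and $\ell_i\geq\delta$ for $i<N$. Therefore
\[
u_0^k(x_0)\leq\rho\sum_{i<N}(\ell_i-\delta)=a_0-\delta\rho N.
\]
We conclude that $\omega_X(\delta)\geq c'\delta N^{1-1/n}$.
\end{proof}

\subsection{Unbounded spaces}\label{sec:unb}

We say that $\ell_n\to\ell$ \emph{uniformly on bounded sets} if, for every bounded set and every $\delta>0$, the inequalities $\ell_n\leq\ell+\delta$ and $\ell\leq\ell_n+\delta$ hold on that set for all large $n$. For $\lambda=0$, stability fails on $\R$: in \cite[Example 5.1]{LT}, the data tend to $0$ uniformly and the solutions are $|x-n^2|/n$. The next theorem shows that such a drift by constants is the only obstruction.

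\begin{theorem}\label{thm:unb}
Let $\ell_n,\ell$ be data on a metric space, with $\ell_n\to\ell$ uniformly on bounded sets. Set $u:=u_\lambda^\ell$ and $u_n:=u_\lambda^{\ell_n}$. Let $B$ be a bounded set on which $u$ is bounded.
\begin{itemize}
\item[$(a)$] If $\lambda>0$, then $u_n\to u$ uniformly on $B$.
\item[$(b)$] If $\lambda=0$, all the data satisfy \eqref{H}, and $x_*\in\dom u$, then $u_n-u_n(x_*)\to u-u(x_*)$ uniformly on $B$.
\end{itemize}
\end{theorem}

We prove $(b)$ in a form that will be used again in Section~\ref{sec:app}. Call $f\in\LL(X)$ \emph{maximal} if $V=f$ whenever $V$ is lsc and, for some $M,\gamma>0$,
\begin{equation}\label{maximal}
f\leq V\leq f+M\ \text{ on }X,\qquad G[V]+\gamma\leq G[f]\ \text{ on }[V>f].
\end{equation}

\begin{lemma}\label{lem:max}
If $\ell$ satisfies \eqref{H}, then $u_0^\ell$ is maximal. If $X$ is complete, then every $f\in\LL(X)$ is maximal.
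\end{lemma}

\begin{proof}
Let $V$ satisfy \eqref{maximal}. If $f=u_0^\ell$, then $V$ is a subsolution that equals $f$ on $[\ell<\gamma]$. By \eqref{yj} it is normalized, so $V\leq f$. If $X$ is complete, take $\lambda=\gamma/M$. Then $\lambda V+G[V]\leq\lambda f+G[f]$, and Corollary~\ref{cor:bij} gives $V\leq f$.
\end{proof}

\begin{proposition}\label{prop:unb}
Let $\ell$ be a datum satisfying \eqref{H}, let $u:=u_0^\ell$ and $x_*\in\dom u$. Let $f_n$ be maximal functions with $G[f_n]\to\ell$ uniformly on bounded sets. Then $f_n-f_n(x_*)\to u-u(x_*)$ uniformly on every bounded set $B$ on which $u$ is bounded.
\end{proposition}

\begin{proof}
We may assume that $x_*\in B$. Set $M:=\sup_Bu+1$ and fix $\eps\in(0,1)$. Choose $a$ with $u(a)<\eps$, and $R$ with $B\subset B_R(a)$. Let $w,R',\gamma$ be given by Lemma~\ref{lem:trunc} for $u$ and $a$. By \eqref{yj}, there is $b\in X$ with
\[
\ell(b)<\gamma/3\qquad\text{and}\qquad\ell(b)\big(R+d(a,b)\big)<\eps.
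\]
For large $n$, the number $\beta_n:=G[f_n](b)$ satisfies the same two inequalities, and $\ell\leq G[f_n]+\gamma/3$ on $B_{R'}(a)$.

\medskip

\textbf{Lower bound.} Set
\[
V:=\max\{f_n,\ w+f_n(b)-\beta_nd(b,\cdot)\}.
\]
By \eqref{cone}, $V\leq f_n+w$. So $V\leq f_n+M$ and $[V>f_n]\subset[w>0]$. On $[V>f_n]$,
\[
G[V]+\frac\gamma3\leq G[w]+\beta_n+\frac\gamma3\leq\ell-\frac\gamma3\leq G[f_n].
\]
Maximality gives $V=f_n$. Hence $f_n-f_n(b)\geq w-\eps\geq u-3\eps$ on $B$.

\medskip

\textbf{Upper bound.} Apply Lemma~\ref{lem:trunc} to $f_n$ and $b$, with parameters $R+d(a,b)$, $M$ and $\eps$. We obtain functions $w_n$, and constants $R'',\gamma'$ that do not depend on $n$. For large $n$, we have $G[w_n]\leq G[f_n]-\gamma'\leq\ell$ on $[w_n>0]\subset B_{R''}(b)$. As $w_n(b)=0$, the function $w_n$ is a normalized subsolution, so $w_n\leq u$. Therefore $\min\{f_n-f_n(b),M\}\leq u+\eps<M$ on $B$.

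\medskip

Thus $|f_n-f_n(b)-u|\leq3\eps$ on $B$ for large $n$. Subtracting the value at $x_*$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unb}]
Assertion $(b)$ follows from Lemma~\ref{lem:max} and Proposition~\ref{prop:unb}. For $(a)$, let $B\subset B_R(a)$ and $M:=\sup_Bu+1$. Fix $\eta>0$ with $\eps:=\eta(R+2/\lambda)<1$, and set
\[
w:=\big(\min\{u,M\}-\eta\,d(a,\cdot)-2\eta/\lambda\big)_+.
\]
On $[w>0]\subset B_{M/\eta}(a)$ we have $\lambda w+G[w]\leq\ell-\eta\leq\ell_n$ for large $n$. So $w\leq u_n$, which gives $u\leq u_n+\eps$ on $B$. The same argument with $u$ and $u_n$ exchanged gives $\min\{u_n,M\}\leq u+\eps<M$ on $B$.
\end{proof}

\subsection{Convergence of the discounted solutions}\label{sec:disc}

\begin{theorem}\label{thm:disc}
Let $\ell$ be a datum on a metric space.
\begin{itemize}
\item[$(a)$] If $0\leq\alpha<\beta$ and $\alpha+1/D>0$, then
\[
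u_\beta\leq u_\alpha\leq\frac{\beta+1/D}{\alpha+1/D}\,u_\beta.
\]
\item[$(b)$] As $\lambda$ decreases to $0$, $u_\lambda$ increases pointwise to $u_0$. If \eqref{H} holds, the convergence is uniform on every bounded set on which $u_0$ is bounded. If \eqref{H} fails, the limit is $+\infty$ everywhere.
\end{itemize}
\end{theorem}

\begin{proof}
$(a)$ A normalized subsolution for $\beta$ is also one for every $\alpha\in[0,\beta)$, so $u_\beta\leq u_\alpha$. Set $t:=(\alpha+1/D)/(\beta+1/D)$, so that $\beta t-\alpha=(1-t)/D$. Since $G[u_\alpha]\geq u_\alpha/D$, we have on $\dom\ell$
\[
\beta tu_\alpha+G[tu_\alpha]=\alpha u_\alpha+(1-t)\frac{u_\alpha}D+tG[u_\alpha]\leq\alpha u_\alpha+G[u_\alpha]\leq\ell.
\]
Hence $tu_\alpha\leq u_\beta$.

\medskip

$(b)$ Let $f$ be a normalized subsolution for $\lambda=0$, and let $a\in\dom f$. The function $w$ of Lemma~\ref{lem:trunc} is a normalized subsolution for every $\lambda\leq\gamma/M$. For such $\lambda$,
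\[
\min\{f-f(a),M\}-\eps\leq u_\lambda\leq u_0\qquad\text{on }B_R(a).
\]
Here $R$ and $M$ are arbitrarily large, and $\eps$ and $f(a)$ are arbitrarily small. Taking the supremum over $f$ gives the pointwise limit. Under \eqref{H}, the choice $f=u_0$ gives the uniform statement. If \eqref{H} fails, then $u_0\equiv+\infty$ by Theorem~\ref{thm:W}.
\end{proof}

\begin{remark}
On a two-point space, $u_\lambda=\ell/(\lambda+1/D)$, so the second inequality in $(a)$ is an equality. For bounded $\ell$, assertion $(a)$ shows that $\lambda\mapsto u_\lambda$ is locally Lipschitz on $(0,+\infty)$ for the uniform norm, in every metric space. Its continuity was obtained in \cite[Corollary 5.6]{LT} for compact spaces. If $X$ is also bounded, we get the optimal rate
\[
\|u_0-u_\lambda\|_\infty\leq\frac{\lambda D^2}{1+\lambda D}\,\|\ell\|_\infty.
\]
\end{remark}

\section{Application: robust determination}\label{sec:app}

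Daniilidis and Drusvyatskiy \cite[Corollary 3.3]{DD} deduce convergence of functions from convergence of their slopes. They consider continuous convex functions on a Hilbert space whose sets of minimizers are nonempty and uniformly bounded. They ask in \cite[Remark 3.4]{DD} whether their results extend to lsc convex functions that are only bounded from below. For the convergence statement the answer is positive.

\begin{theorem}\label{thm:app}
Let $X$ be a complete metric space and let $f,f_n:X\to\R\cup\{+\infty\}$ be proper and lsc. Assume that $f$ is bounded from below and that $G[f_n]\to G[f]$ uniformly on bounded sets. Then, for every $x_*\in\dom f$,
\[
f_n-f_n(x_*)\longrightarrow f-f(x_*)
\]
uniformly on every bounded set on which $f$ is bounded.
\end{theorem}

\begin{proof}
We may assume that $\inf_Xf=0$. By Lemma~\ref{lem:eke} with $K=0$, the function $\ell:=G[f]$ is a datum. By Corollary~\ref{cor:CP0}, $f$ dominates every normalized subsolution for $\lambda=0$, so $f=u_0^\ell$. In particular $u_0^\ell$ is proper, and \eqref{H} holds by Theorem~\ref{thm:W}. For large $n$, $G[f_n]$ is finite somewhere. Hence $f_n\in\LL(X)$, and $f_n$ is maximal by Lemma~\ref{lem:max}. Proposition~\ref{prop:unb} now applies.
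\end{proof}

\begin{remark}
For a proper lsc convex function on a Banach space, $G[f](x)=\operatorname{dist}(0,\partial f(x))$; see \cite[Proposition 1.4.4]{AGS}. So Theorem~\ref{thm:app} covers the class considered in the question of \cite{DD}, in every Banach space. The functions $f_n$ need not be bounded from below. The assumption on $f$ cannot be dropped, as $f(x)=x$ and $f_n(x)=-x$ on $\R$ show.
\end{remark}

\end{document}
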